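\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\title[A periodic potential for the inertial Kuramoto model]{A short proof of phase-locking for the inertial Kuramoto model via a periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the small inertia synchronization theorem of Cho, Dong, Ha and Ryoo (2025), including all of its bounds on the limiting order parameter. We replace the unbounded Kuramoto potential by a periodic one. This yields a bounded Lyapunov functional, which both keeps the order parameter from dropping and drives the system to equilibrium. The proof uses neither the stability theory of majority clusters nor the {\L}ojasiewicz gradient theorem, and it shows that the initial frequency spread need not be small.
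\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:1}

\subsection{The model and earlier work}
Consider $N$ oscillators with phases $\theta_i=\theta_i(t)\in\mathbb{R}$, $i\in[N]\coloneqq\{1,\dots,N\}$. Given an inertia $m>0$, a coupling strength $\kappa>0$ and natural frequencies $\nu_i\in\mathbb{R}$, the \emph{inertial Kuramoto model} reads
\begin{equation}\label{A-1}
\begin{cases}
\displaystyle m\ddot\theta_i+\dot\theta_i=\nu_i+\frac{\kappa}{N}\sum_{j=1}^N\sin(\theta_j-\theta_i),\quad t>0,\\
\theta_i(0)=\theta_i^0,\quad \dot\theta_i(0)=\omega_i^0,\quad i\in[N].
\end{cases}
\end{equation}
It arises in the study of power grids \cite{B-H} and of fireflies \cite{Er}. Setting $m=0$ and dropping the data $\omega_i^0$ gives Kuramoto's first-order model \cite{Ku}. In both cases the vector field is smooth and globally Lipschitz, so solutions are unique, smooth and global. The coherence of the phases is measured by the \emph{order parameter}
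\[
R(\Theta)\coloneqq\Big|\frac1N\sum_{j=1}^Ne^{\mathrm{i}\theta_j}\Big|,\qquad \Theta=(\theta_1,\dots,\theta_N).
\]
Along a solution we write $R(t)\coloneqq R(\Theta(t))$ and $R^0\coloneqq R(0)$. With $\nu_c\coloneqq\frac1N\sum_i\nu_i$, we say that \emph{asymptotic phase-locking} occurs if there are $\theta_1^\infty,\dots,\theta_N^\infty\in\mathbb{R}$ with
\begin{equation}\label{A-2}
\lim_{t\to\infty}(\theta_i(t)-\nu_ct)=\theta_i^\infty,\qquad \lim_{t\to\infty}\dot\theta_i(t)=\nu_c,\qquad i\in[N].
\end{equation}

For the first-order model, phase-locking from generic data at large coupling is due to Ha, Kim and Ryoo \cite{H-K-R}, and an explicit threshold was found by Ha and Ryoo \cite{H-R}. Cho, Dong, Ha and Ryoo \cite{C-D-H-R1} treated small positive inertia. They show that a majority of the oscillators gathers in a short arc, that this cluster persists, and that it confines the remaining oscillators (see also \cite{H-J-K}). A second-order {\L}ojasiewicz theorem \cite{H-J} then turns boundedness into convergence.

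In the sequel \cite{C-D-H-R2}, the same authors obtained strong lower bounds on the limiting order parameter. Their proof combines the partial phase-locking theorem \cite[Theorem 4.1]{C-D-H-R1}, a quantitative Tikhonov estimate, and the known asymptotics of identical first-order oscillators. A similar scheme of trapping, {\L}ojasiewicz and Tikhonov arguments has since been carried out for the inertial Winfree model \cite{M-R-T}. We know of no other proof of the main theorem of \cite{C-D-H-R2}, and our aim is to derive it from one Lyapunov inequality.

\subsection{Statement of the results}
The following is \cite[Theorem 1.2]{C-D-H-R2} in a slightly stronger form. There, $b$ is a small number depending on the initial phases and $\varepsilon$. Here it is arbitrary, and fixing any value of $b$ recovers the original statement.

\begin{theorem}\label{T1.1}
Let $\theta_1^0,\dots,\theta_N^0\in\mathbb{R}$ satisfy $R^0>0$, and let $\varepsilon,b>0$. There are $a,c>0$, depending only on $\theta_1^0,\dots,\theta_N^0$, $\varepsilon$ and $b$, with the following property. Whenever
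\[
\max_{i,j\in[N]}|\nu_i-\nu_j|/\kappa<a,\qquad \max_{i,j\in[N]}|\omega_i^0-\omega_j^0|/\kappa<b,\qquad m\kappa<c,
\]
the solution to \eqref{A-1} satisfies \eqref{A-2}, and
\[
\lim_{t\to\infty}R(t)>
\begin{cases}
1-\varepsilon&\text{if }N=2,\\
1-\frac2N-\varepsilon&\text{if $N=3$, or if the $\theta_i^0$ are pairwise distinct modulo $2\pi$},\\
R^0-\varepsilon&\text{in all cases}.
\end{cases}
\]
\end{theorem}

The idea is as follows. For $\kappa=1$ and $\nu_c=0$, the force in \eqref{A-1} is, up to normalization, the gradient of $\frac12R^2+\frac1N\sum_i\nu_i\theta_i$ \cite{V-W}. The linear term is unbounded, which is why the earlier proofs must first confine the oscillators. However, if $R$ is large compared with the $\nu_i$, the force can be small only when the phase differences are close to multiples of $\pi$. We can therefore bend the linear term into a periodic function away from those multiples, where the force is large enough to absorb the error. The resulting potential is uniformly close to $\frac12R^2$, so a single monotonicity formula gives both a lower bound on $R$ and the decay of the force.

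Several ingredients have precedents. Making a tilted potential periodic by a correction that vanishes at equilibria is the idea of the Bakaev--Guzh technique for pendulum-like systems; see \cite{L-P-S,S-P}. Penalizing the distance between velocity and force is standard in singular perturbation theory \cite{S-K}. The scalar equation for equilibria in Lemma \ref{L2.1} is known \cite{V-M,C-H-H-M}. Lemma \ref{L4.1} and the repulsion argument in its proof can be found in Benedetto, Caglioti and Montemagno \cite[Section 2]{B-C-M}. The finite-time comparison with identical oscillators follows \cite{H-K-R,C-D-H-R2}. Our contribution is the potential of Lemma \ref{L3.1} and the resulting criterion, Proposition \ref{P3.1}. None of the cited results is assumed below.

Section \ref{sec:2} normalizes the system and collects elementary facts. Section \ref{sec:3} constructs the Lyapunov functional, and Section \ref{sec:4} proves Theorem \ref{T1.1}. Section \ref{sec:5} records a by-product and the limits of the method.

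\subsection{Notation and conventions}
We write $\Omega\coloneqq\dot\Theta$ and $\mathcal{V}\coloneqq(\nu_1,\dots,\nu_N)$, and $(\Theta^0,\Omega^0)$ is the value of $(\Theta,\Omega)$ at $t=0$. For $X,Y\in\mathbb{R}^N$, let
\[
x_c\coloneqq\frac1N\sum_{i=1}^Nx_i,\quad \mathcal{D}(X)\coloneqq\max_{i,j}|x_i-x_j|,\quad \langle X,Y\rangle\coloneqq\frac1N\sum_{i=1}^Nx_iy_i,\quad \|X\|\coloneqq\langle X,X\rangle^{1/2}.
\]
Gradients refer to this \emph{normalized} inner product, so that $(\nabla f)_i=N\,\partial f/\partial\theta_i$. Note that $\frac1N\sum_i|x_i|\le\|X\|\le\max_i|x_i|$, and that $\max_i|x_i|\le\mathcal{D}(X)$ if $x_c=0$.

\section{Preliminaries}\label{sec:2}
In this section, we normalize \eqref{A-1} and reduce phase-locking to the decay of the force.

\subsection{Reduction by symmetries}\label{sec:2.1}
Averaging \eqref{A-1} over $i$ gives $m\ddot\theta_c+\dot\theta_c=\nu_c$. Hence $\dot\theta_c-\nu_c$ decays exponentially, and $\theta_c(t)-\nu_ct$ converges. The functions $\theta_i(t/\kappa)-\theta_c(t/\kappa)$ solve \eqref{A-1} with $(m,\kappa,\nu_i,\theta_i^0,\omega_i^0)$ replaced by
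\[
\Big(m\kappa,\ 1,\ \frac{\nu_i-\nu_c}{\kappa},\ \theta_i^0-\theta_c^0,\ \frac{\omega_i^0-\omega_c^0}{\kappa}\Big).
\]
This substitution preserves the hypotheses and conclusions of Theorem \ref{T1.1}. It therefore suffices to study
\begin{equation}\label{B-1}
m\dot\Omega+\Omega=G(\Theta),\qquad \nu_c=0,\qquad \theta_c\equiv0,
\end{equation}
where we set
\[
G(\Theta)\coloneqq\mathcal{V}+F(\Theta),\qquad F_i(\Theta)\coloneqq\frac1N\sum_{j=1}^N\sin(\theta_j-\theta_i),\qquad d\coloneqq\mathcal{D}(\mathcal{V})\ge\max_i|\nu_i|.
\]
Now \eqref{A-2} means that $\Theta(t)$ converges and $\Omega(t)\to0$. We also allow $m=0$ in \eqref{B-1}.

\subsection{Elementary estimates}
Define
\[
Z_i\coloneqq\frac1N\sum_{j=1}^Ne^{\mathrm{i}(\theta_j-\theta_i)}=C_i+\mathrm{i}F_i,\qquad C_i\coloneqq\frac1N\sum_{j=1}^N\cos(\theta_j-\theta_i).
\]
Directly from the definitions,
\begin{equation}\label{B-2}
|Z_i|=R,\qquad Z_j=e^{\mathrm{i}(\theta_i-\theta_j)}Z_i,\qquad \frac1N\sum_{i=1}^NC_i=R^2,\qquad \nabla\Big(\frac{R^2}{2}\Big)=F.
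\end{equation}
In particular $\|F\|\le R\le1$, so $R^2$ is $2$-Lipschitz. Taking the imaginary part of $Z_j\overline{Z_i}$ gives $R^2\sin(\theta_i-\theta_j)=C_iF_j-C_jF_i$, and therefore
\begin{equation}\label{B-3}
R\,|\sin(\theta_i-\theta_j)|\le|F_i|+|F_j|.
\end{equation}
The Jacobian $DF$ is symmetric, and
\[
|\langle DF\,X,X\rangle|=\frac1{2N^2}\Big|\sum_{i,j}\cos(\theta_i-\theta_j)(x_i-x_j)^2\Big|\le\frac1{2N^2}\sum_{i,j}(x_i-x_j)^2\le\|X\|^2.
\]
Thus $\|DF\,X\|\le\|X\|$, and $F$ and $G$ are $1$-Lipschitz. Finally, $\Omega=G(\Theta)$ if $m=0$, while for $m>0$ we have Duhamel's formula
\begin{equation}\label{B-4}
\Omega(t)=e^{-t/m}\Omega^0+\frac1m\int_0^te^{-(t-s)/m}G(\Theta(s))\,ds.
\end{equation}
In either case,
\begin{equation}\label{B-5}
\|G\|\le R+d,\qquad \|\Omega(t)\|\le\max\{\mathcal{D}(\Omega^0),1+d\},\quad t\ge0.
\end{equation}

\subsection{Decay of the force implies convergence}
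\begin{lemma}\label{L2.1}
Let $\Theta$ solve \eqref{B-1}, and let $r>d$. If $R(t)\ge r$ for all large $t$ and $G(\Theta(t))\to0$, then $\Theta(t)$ converges to a zero of $G$, and $\Omega(t)\to0$.
\end{lemma}

\begin{proof}
At a zero of $G$ with $R\ge r$ we have $F_i=-\nu_i$. By \eqref{B-2}, there are signs $\sigma_i=\pm1$ such that
\[
Z_i=\sigma_i\sqrt{R^2-\nu_i^2}-\mathrm{i}\nu_i,\qquad R^2-\frac1N\sum_{i=1}^N\sigma_i\sqrt{R^2-\nu_i^2}=0.
\]
For each choice of signs, the left side of the last equation is a real analytic function of $R\in(d,\infty)$ which is positive for $R>1$. It thus has finitely many zeros in $[r,1]$. Consequently, $e^{\mathrm{i}(\theta_i-\theta_j)}=Z_j/Z_i$ takes finitely many values on the set $\{G=0,\ R\ge r\}$.

Every accumulation point of $\Theta(t)$ in the compact torus $(\mathbb{R}/2\pi\mathbb{Z})^N$ lies in this set. So $e^{\mathrm{i}(\theta_i(t)-\theta_j(t))}$ has finitely many accumulation points as $t\to\infty$. If $\theta_i(t)-\theta_j(t)$ had no finite limit, the intermediate value theorem would produce a whole arc of them. Hence all differences converge, and so does $\theta_i=\frac1N\sum_j(\theta_i-\theta_j)$. The limit is a zero of $G$ by continuity, and $\Omega\to0$ follows from \eqref{B-4}, or from $\Omega=G$ if $m=0$.
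\end{proof}

\section{A bounded Lyapunov functional}\label{sec:3}
In this section, we construct the periodic potential and use it to obtain a phase-locking criterion that has to be checked at only one instant.

\subsection{The periodic potential}
\begin{lemma}\label{L3.1}
There is a $C^1$ function $P:\mathbb{R}^N\to\mathbb{R}$ such that
\[
\Big|P-\frac{R^2}{2}\Big|\le d\quad\text{everywhere},\qquad \|\nabla P-G\|\le\frac12\|G\|\quad\text{wherever }R\ge25d.
\]
\end{lemma}

\begin{proof}
Let
\[
\chi(s)\coloneqq\pi\max\{0,-\cos2s\},\qquad h(s)\coloneqq s-\int_0^s\chi(u)\,du.
\]
The function $\chi$ is continuous, even and $\pi$-periodic with mean $1$. It takes values in $[0,\pi]$ and vanishes unless $|\sin s|>1/\sqrt2$. Hence $h$ is odd and $\pi$-periodic, with $h(0)=h(\pi/2)=0$ and $h'\le1$, so that $|h|\le\pi/2$. We set
\[
P(\Theta)\coloneqq\frac{R^2}{2}+\frac1{2N^2}\sum_{i,j=1}^N(\nu_i-\nu_j)\,h(\theta_i-\theta_j).
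\]
Then $|P-R^2/2|\le\pi d/4\le d$. Since $h'=1-\chi$ is even and $\nu_c=0$,
\begin{equation}\label{C-1}
(\nabla P)_i=G_i-\frac1N\sum_{j=1}^N(\nu_i-\nu_j)\,\chi(\theta_i-\theta_j).
\end{equation}
Suppose that $R\ge25d$. If $\chi(\theta_i-\theta_j)\ne0$, then \eqref{B-3} gives
\[
|G_i|+|G_j|\ge|F_i|+|F_j|-2d\ge\frac{R}{\sqrt2}-2d\ge4\pi d.
\]
Thus $d\,\chi(\theta_i-\theta_j)\le\frac14(|G_i|+|G_j|)$ for all $i,j$. By \eqref{C-1}, $|(\nabla P-G)_i|\le\frac14(|G_i|+\|G\|)$, and taking norms finishes the proof.
\end{proof}

\subsection{A criterion for phase-locking}
\begin{proposition}\label{P3.1}
Let $\Theta$ solve \eqref{B-1} with $0\le m\le\frac12$, and let $r>25d$. Suppose that, at some time $t_0\ge0$,
\begin{equation}\label{C-2}
R(t_0)^2-4d-m\|G(\Theta(t_0))-\Omega(t_0)\|^2>r^2.
\end{equation}
Then $R(t)>r$ for all $t\ge t_0$, $\Theta(t)$ converges to a zero of $G$, and $\Omega(t)\to0$.
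\end{proposition}

\begin{proof}
With $P$ as in Lemma \ref{L3.1}, we set
\[
W\coloneqq G(\Theta)-\Omega=m\dot\Omega,\qquad \mathcal{L}\coloneqq P(\Theta)-\frac m2\|W\|^2.
\]

\noindent$\bullet$ Step A (Monotonicity): We have $m\dot W=m\,DF\,\Omega-W$ and $2\langle G,\Omega\rangle=\|G\|^2+\|\Omega\|^2-\|W\|^2$. At any time when $R\ge r$, Lemma \ref{L3.1} and $m\le\frac12$ therefore give
\begin{equation}\label{C-3}
\begin{aligned}
\dot{\mathcal{L}}&=\langle G,\Omega\rangle+\|W\|^2+\langle\nabla P-G,\Omega\rangle-m\langle W,DF\,\Omega\rangle\\
&\ge\frac12\big(\|G\|^2+\|\Omega\|^2+\|W\|^2\big)-\frac12\|G\|\|\Omega\|-\frac12\|W\|\|\Omega\|\\
&\ge\frac14\big(\|G\|^2+\|W\|^2\big).
\end{aligned}
\end{equation}

\noindent$\bullet$ Step B (Lower bound on $R$): By \eqref{C-2}, $R(t_0)>r$. If there were a first time $t_1>t_0$ with $R(t_1)=r$, then \eqref{C-3} and Lemma \ref{L3.1} would yield
\[
r^2=R(t_1)^2\ge2\mathcal{L}(t_1)-2d\ge2\mathcal{L}(t_0)-2d\ge R(t_0)^2-4d-m\|W(t_0)\|^2,
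\]
contrary to \eqref{C-2}. So $R>r$ on $[t_0,\infty)$, and \eqref{C-3} holds there.

\smallskip
\noindent$\bullet$ Step C (Convergence): Since $\mathcal{L}\le\frac12+d$, integrating \eqref{C-3} shows that $t\mapsto\|G(\Theta(t))\|$ is square integrable on $[t_0,\infty)$. This function is Lipschitz by \eqref{B-5}, so it tends to $0$. Now apply Lemma \ref{L2.1}.
\end{proof}

\section{Proof of Theorem \ref{T1.1}}\label{sec:4}
In this section, we verify \eqref{C-2} at a suitable time by comparison with identical first-order oscillators. We keep the normalization of Section \ref{sec:2.1}.

\subsection{Identical oscillators}
\begin{lemma}[cf.\ \cite{B-C-M}]\label{L4.1}
Let $\Phi=(\phi_1,\dots,\phi_N)$ solve $\dot\Phi=F(\Phi)$ with $\Phi(0)=\Theta^0$, where $R^0>0$. Then $\rho\coloneqq\lim_{t\to\infty}R(\Phi(t))$ exists and $\rho\ge R^0$. Moreover, $\rho=1$ if $N=2$, and $\rho\ge1-\frac2N$ if $N=3$ or if the $\theta_i^0$ are pairwise distinct modulo $2\pi$.
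\end{lemma}

\begin{proof}
Apply Proposition \ref{P3.1} with $m=d=t_0=0$ and every $r\in(0,R^0)$. It shows that $\Phi(t)$ tends to a zero $\Phi^\infty$ of $F$ with $\rho=R(\Phi^\infty)\ge R^0>0$. By \eqref{B-2}, $C_i(\Phi^\infty)=\pm\rho$ for each $i$, and these numbers have mean $\rho^2$. If $k$ of them are negative, then
\[
\rho=1-\frac{2k}{N}>0.
\]
Hence $k=0$ if $N=2$, and $k\le1$ if $N=3$.

Now let the initial phases be distinct modulo $2\pi$, and suppose that $C_i(\Phi^\infty)=C_j(\Phi^\infty)=-\rho$ with $i\ne j$. Put $u\coloneqq1-\cos(\phi_i-\phi_j)$. Take $\alpha=\phi_l-\phi_i$ and $\beta=\phi_l-\phi_j$ in the identity
\[
\sin(\beta-\alpha)(\sin\alpha-\sin\beta)=-(\cos\alpha+\cos\beta)\big(1-\cos(\beta-\alpha)\big),
\]
and average over $l$ to obtain $\dot u=-(C_i+C_j)u$. Since $u(0)>0$ and $-(C_i+C_j)\to2\rho>0$, we get $u\to\infty$, which contradicts $u\le2$. So $k\le1$ in this case too.
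\end{proof}

\subsection{Comparison on a finite time interval}
By Lemma \ref{L4.1}, it is enough to prove phase-locking with $\lim_{t\to\infty}R(t)>\rho-\varepsilon$. Fix $r$ with $\max\{0,\rho-\varepsilon\}<r<\rho$, and then $T\ge0$ with $R(\Phi(T))>r$. Let $M\coloneqq b+2$, and choose $a\in(0,\frac r{25}]$ and $c\in(0,\frac12]$ so small that
\begin{equation}\label{D-1}
R(\Phi(T))^2-2(2Mc+aT)e^T-4a-4M^2c>r^2.
\end{equation}
These choices depend only on $\Theta^0$, $\varepsilon$ and $b$.

Let $\Theta$ solve \eqref{B-1} with $d<a$, $\mathcal{D}(\Omega^0)<b$ and $m<c$. By \eqref{B-5}, $\|G\|\le M$ and $\|\Omega\|\le M$ at all times, so $m\|G-\Omega\|^2\le4M^2c$. Integrating the equations for $\Theta$ and $\Phi$ once, we find
\[
\Theta(t)-\Phi(t)=m\big(\Omega^0-\Omega(t)\big)+t\mathcal{V}+\int_0^t\big(F(\Theta(s))-F(\Phi(s))\big)\,ds.
\]
As $F$ is $1$-Lipschitz, Gr\"onwall's inequality gives $\|\Theta(T)-\Phi(T)\|\le(2Mc+aT)e^T$. As $R^2$ is $2$-Lipschitz, \eqref{D-1} now implies \eqref{C-2} at $t_0=T$. Proposition \ref{P3.1} yields asymptotic phase-locking and
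\[
\lim_{t\to\infty}R(t)\ge r>\rho-\varepsilon.
\]
This proves Theorem \ref{T1.1}. \qed

\section{Concluding remarks}\label{sec:5}
All of the long-time analysis above, with or without inertia, rests on the inequality \eqref{C-3}. We close with one more consequence of it and a comment on its scope.

\subsection{An explicit sufficient condition}
Using Proposition \ref{P3.1} at the initial time gives a condition that does not involve $N$.

\begin{corollary}\label{C5.1}
If $R^0>0$ and
\[
\frac{\mathcal{D}(\mathcal{V})}{\kappa}<\frac{(R^0)^2}{50},\qquad \frac{\mathcal{D}(\Omega^0)}{\kappa}\le\frac{R^0}{10},\qquad m\kappa\le\frac12,
\]
then the solution to \eqref{A-1} satisfies \eqref{A-2}, and $R(t)>R^0/2$ for all $t\ge0$.
\end{corollary}

\begin{proof}
Normalize as in Section \ref{sec:2.1}, and take $t_0=0$ and $r=R^0/2>25d$. By \eqref{B-5}, $\|G(\Theta^0)-\Omega^0\|\le1.12R^0$. Then \eqref{C-2} holds because $1-\frac4{50}-\frac12(1.12)^2>\frac14$.
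\end{proof}

This recovers the phase-locking theorem of \cite{C-D-H-R1} in the form quoted in \cite[Theorem 1.1]{C-D-H-R2}, where all three quantities are bounded by a small multiple of $(R^0)^2$. Here the bound on $m\kappa$ is independent of $R^0$. On the other hand, the full statement in \cite{C-D-H-R1} allows larger constants in the two frequency conditions, and it also describes the arrangement of the majority cluster.

\subsection{Scope of the method}
We have shown that $\mathcal{L}$ is monotone only where $R\ge25d$. It therefore does not settle the conjecture on Lyapunov functionals in \cite[Section 6]{C-D-H-R2}, which would also require control of nearly incoherent configurations. The higher-order Tikhonov estimates and the determinability theorem of \cite{C-D-H-R2} are separate results, which we neither use nor reprove.

\begin{thebibliography}{99}

\bibitem{B-C-M} D. Benedetto, E. Caglioti and U. Montemagno, \emph{On the complete phase synchronization for the Kuramoto model in the mean-field limit}, Commun. Math. Sci. \textbf{13} (2015); arXiv:1407.6551.

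\bibitem{B-H} A. R. Bergen and D. J. Hill, \emph{A structure preserving model for power system stability analysis}, IEEE Trans. Power Appar. Syst. \textbf{100} (1981), 25--35.

\bibitem{C-D-H-R1} H. Cho, J.-G. Dong, S.-Y. Ha and S.-Y. Ryoo, \emph{Quantitative relaxation dynamics from generic initial configurations in the inertial Kuramoto model}, arXiv:2503.00720 (2025).

\bibitem{C-D-H-R2} H. Cho, J.-G. Dong, S.-Y. Ha and S.-Y. Ryoo, \emph{Inertia perturbation theory for the inertial Kuramoto model}, arXiv:2508.11241 (2025).

\bibitem{C-H-H-M} O. Coss, J. D. Hauenstein, H. Hong and D. K. Molzahn, \emph{Locating and counting equilibria of the Kuramoto model with rank one coupling}, arXiv:1705.06568 (2017).

\bibitem{Er} B. Ermentrout, \emph{An adaptive model for synchrony in the firefly Pteroptyx malaccae}, J. Math. Biol. \textbf{29} (1991), 571--585.

\bibitem{H-K-R} S.-Y. Ha, H. K. Kim and S. W. Ryoo, \emph{Emergence of phase-locked states for the Kuramoto model in a large coupling regime}, Commun. Math. Sci. \textbf{14} (2016), 1073--1091.

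\bibitem{H-R} S.-Y. Ha and S. W. Ryoo, \emph{Asymptotic phase-locking dynamics and critical coupling strength for the Kuramoto model}, Comm. Math. Phys. \textbf{377} (2020), 811--857.

\bibitem{H-J} A. Haraux and M. A. Jendoubi, \emph{Convergence of solutions of second-order gradient-like systems with analytic nonlinearities}, J. Differential Equations \textbf{144} (1998), 313--320.

\bibitem{H-J-K} C.-H. Hsia, C.-Y. Jung and B. Kwon, \emph{On the synchronization theory of Kuramoto oscillators under the effect of inertia}, arXiv:1712.10111.

\bibitem{Ku} Y. Kuramoto, \emph{Self-entrainment of a population of coupled non-linear oscillators}, Lecture Notes in Phys. \textbf{39}, Springer, 1975, 420--422.

\bibitem{L-P-S} G. A. Leonov, D. V. Ponomarenko and V. B. Smirnova, \emph{Frequency-Domain Methods for Nonlinear Analysis: Theory and Applications}, World Scientific, 1996.

\bibitem{M-R-T} C. Moreno-Earle, S.-Y. Ryoo and G. To, \emph{Relaxation dynamics of the inertial Winfree model}, arXiv:2605.01695 (2026).

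\bibitem{S-K} A. Saberi and H. Khalil, \emph{Quadratic-type Lyapunov functions for singularly perturbed systems}, IEEE Trans. Automat. Control \textbf{29} (1984), 542--550.

\bibitem{S-P} V. B. Smirnova and A. V. Proskurnikov, \emph{Stability of systems with periodic nonlinearities: a method of periodic Lyapunov functionals}, Proc. 58th IEEE Conference on Decision and Control (2019), 493--498.

\bibitem{V-W} J. L. van Hemmen and W. F. Wreszinski, \emph{Lyapunov function for the Kuramoto model of nonlinearly coupled oscillators}, J. Stat. Phys. \textbf{72} (1993), 145--166.

\bibitem{V-M} M. Verwoerd and O. Mason, \emph{Global phase-locking in finite populations of phase-coupled oscillators}, SIAM J. Appl. Dyn. Syst. \textbf{7} (2008), 134--160.

\end{thebibliography}

\end{document}
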